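\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{example}{Example}

\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cl}{\mathrm{cl}_{\cup}}
\newcommand{\cb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Preference for Verifiability\\ between Certification and Obfuscation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Rommeswinkel (2026) characterizes two polar attitudes toward ex-post evidence, certification and obfuscation, when verifiable events are closed under intersections. We extend his representation theorem to intermediate attitudes and to arbitrary evidence. The decision maker puts weight $\alpha$ on certification and $1-\alpha$ on obfuscation. For evidence closed under intersections we axiomatize the whole range $\alpha\in[0,1]$, and at the endpoints his axiom of proof conjunction can be dropped. For arbitrary evidence we axiomatize all $\alpha\neq 1/2$. The attitude is derived from preferences and is unique unless these are expected utility. In the one remaining case, arbitrary evidence with $\alpha=1/2$, recognizing the model from the complete list of decision weights is NP-complete. Unless $\mathrm{NP}=\mathrm{coNP}$, no axioms with efficiently checkable violations cover that case.

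\medskip\noindent{\sc Keywords:} Verifiability, hard evidence, Choquet expected utility, Hurwicz criterion

\noindent{\sc JEL Classification:} D81, D82
\end{abstract}

\section{Introduction}

A firm whose emission reductions cannot be observed is judged on evidence. Sometimes it has to show that it did well. At other times a critic has to show that it did badly. When the firm picks a technology, it may not know who will bear the burden of proof. It may also be unable to use all of its evidence, because an auditor examines only one file or because one test precludes another.

Rommeswinkel (2026) gives a behavioral foundation for choices of this kind. His main theorem characterizes \emph{expected certification utility}, under which an act is worth the expectation of the best utility level that can be proven. The axioms are biseparability, comonotonic independence, proof conjunction, and proof sufficiency. A dual theorem treats \emph{expected obfuscation utility}. Both results place the burden of proof entirely on one side, and he describes the two models as extreme starting points. Both also require that any two proofs can be combined.

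We study the model without these restrictions. The decision maker puts a weight $\alpha\in[0,1]$ on certification and the remaining weight on obfuscation, and the verifiable events form an arbitrary family. The framework is unchanged: there are finitely many states, there are no objective lotteries, and attitude, evidence, beliefs and utility must all be inferred from preferences. The results are as follows.

\begin{center}\small
\begin{tabular}{l|ll}
Attitude & Evidence closed under intersections & Arbitrary evidence\\\hline
$\alpha\in\{0,1\}$ & known; one axiom removed (Cor.~\ref{cor:cert}) & axiomatized (Thm.~\ref{thm:general})\\
$\alpha\notin\{0,\frac12,1\}$ & axiomatized (Thm.~\ref{thm:closed}) & axiomatized (Thm.~\ref{thm:general})\\
$\alpha=\frac12$ & axiomatized (Thm.~\ref{thm:closed}) & NP-complete (Thm.~\ref{thm:hard})
\end{tabular}
\end{center}

The first step is that $\alpha$ can be read off bets on and against single states, before anything is known about evidence or beliefs. If $\alpha\neq1/2$, a suitable average of the bets on and against an event then isolates the probability that the event can be proven. At $\alpha=1/2$ this device fails. If proofs can be combined, we recover the evidence in another way, from the pairs of states that make a third state irrelevant. If they cannot, finding evidence that explains the preference is as hard as coloring a graph.

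Section~\ref{sec:example} gives an example, and Sections~\ref{sec:notation} and~\ref{sec:models} set up the model. Section~\ref{sec:axioms} contains the axioms and representation theorems. Section~\ref{sec:properties} treats ambiguity attitudes and the remaining case, and Section~\ref{sec:literature} discusses earlier work. All proofs are in the appendix.

\section{Introductory Example}\label{sec:example}

We borrow two carbon reduction programs from Rommeswinkel (2026). Their results in three states are
\begin{center}
\begin{tabular}{l|ccc}
Act & $s$ & $t$ & $w$\\\hline
{\sc Trees} & 70 & 70 & 10\\
{\sc RECs} & 60 & 100 & 10
\end{tabular}
\end{center}
Let the firm be risk neutral and regard the states as equally likely. A market report proves $\{s,t\}$ whenever this event obtains, and a demand study does the same for $\{t,w\}$. With probability $\alpha$ the firm selects the evidence and is credited with the worst result compatible with it. Otherwise a critic selects the evidence and the firm is credited with the best compatible result.

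Suppose first that both documents can be submitted, so that $\{t\}$ is verifiable. Then {\sc Trees} is worth $50\alpha+70(1-\alpha)$ and {\sc RECs} is worth $\frac{170}{3}\alpha+100(1-\alpha)$. The firm chooses {\sc RECs} for every $\alpha$.

Suppose instead that only one document is admitted. The value of {\sc Trees} is unchanged. Under {\sc RECs} the firm can now prove only 60 in state $t$, and the value drops to $\frac{130}{3}\alpha+100(1-\alpha)$. The firm switches to {\sc Trees} if $\alpha>9/11$. We will see that this second firm lies outside both polar models, whatever its $\alpha$.

\section{Notation}\label{sec:notation}

Let $S$ be a finite set of states and $X$ a set of consequences. Every subset of $S$ is an event; for a smaller algebra of events, take its atoms as the states. We write $\overline A=S-A$, and $A+s$ and $A-s$ for adding and removing a state. The family of all unions of members of $\V$, including $\emptyset$, is $\cl(\V)$.

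The primitive is a relation $\succsim$ on acts $a:S\to X$. Consequences are identified with constant acts. The act $x_Ay$ yields $x$ on $A$ and $y$ elsewhere, and $[a]$ is a consequence indifferent to $a$. An event $E$ is \emph{essential} if $x\succ x_Ey\succ y$ for some $x,y$. Acts $a,b$ are \emph{comonotonic} if there are no states with $a(s)\succ a(t)$ and $b(t)\succ b(s)$. A representation $U$ is \emph{monotonic} if $a(s)\succsim b(s)$ for all $s$ implies $U(a)\ge U(b)$.

A \emph{capacity} is a set function $v$ that is monotone under inclusion, with $v(\emptyset)=0$ and $v(S)=1$. For any set function we write $v(s)=v(\{s\})$ and
\[
\bar v(A)=1-v(\overline A),\qquad \Delta_sv(C)=v(C+s)-v(C)\quad(C\subseteq S-s).
\]
The \emph{Choquet integral} of $f\in\mathbb R^S$ is $\min f+\int_{\min f}^{\infty}v(\{f\ge c\})\,dc$. A capacity is \emph{supermodular} if $v(A\cup B)+v(A\cap B)\ge v(A)+v(B)$ for all $A,B$, and \emph{submodular} if the reverse inequality always holds.

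\section{Decision Models}\label{sec:models}

\begin{definition}[Expected Evidence Utility]
The relation $\succsim$ is an \emph{expected evidence utility} if it is represented by
\begin{equation}\label{eq:model}
U(a)=\sum_{s\in S}\mu(s)\Big[\alpha\max_{E\in\V:\,s\in E}\ \min_{t\in E}u(a(t))+(1-\alpha)\min_{E\in\V:\,s\in E}\ \max_{t\in E}u(a(t))\Big]
\end{equation}
for some $\alpha\in[0,1]$, some family of events $\V$ containing $S$, some probability $\mu$, and some $u:X\to\mathbb R$ whose image is an interval. We call $(\alpha,\V,\mu)$ a \emph{representation}. The evidence $\V$ is \emph{combinable} if it is closed under intersections.
\end{definition}

Expected certification and obfuscation utility are the cases $\alpha=1$ and $\alpha=0$ with combinable evidence.\footnote{In Rommeswinkel (2026), the set of states that are relevant to preferences plays the role of $S$. This gives the same class of preferences.} If $\V$ is combinable, each state $s$ has a \emph{best proof} $\phi(s)$, the smallest member of $\V$ that contains it. The bracket in \eqref{eq:model} is then the Hurwicz criterion on $\phi(s)$. For general evidence, the proof that is used depends on the act and on who selects it.

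The event in which $A$ can be proven, and its probability, are
\[
KA=\bigcup\{E\in\V:E\subseteq A\},\qquad \kappa(A)=\mu(KA).
\]
The operator $K$ is monotone and idempotent, $KA\subseteq A$, and its fixed points are the members of $\cl(\V)$. The max-min term in \eqref{eq:model} is at least $c$ exactly on $K\{u\circ a\ge c\}$. The min-max term is at least $c$ exactly outside $K\{u\circ a<c\}$. Hence \eqref{eq:model} is the Choquet integral of $u\circ a$ with respect to
\begin{equation}\label{eq:capacity}
\nu=\alpha\kappa+(1-\alpha)\bar\kappa .
\end{equation}

\begin{example}
The firm that may submit one document has $\V=\{\{s,t\},\{t,w\},S\}$ and
\[
\nu(s)=\nu(w)=\tfrac{1-\alpha}{3},\quad \nu(t)=\nu(\{s,w\})=1-\alpha,\quad \nu(\{s,t\})=\nu(\{t,w\})=1-\tfrac{\alpha}{3}.
\]
The expression $\nu(A\cup B)+\nu(A\cap B)-\nu(A)-\nu(B)$ takes the values $-\alpha/3$, $(1-\alpha)/3$ and $\alpha-1/3$. Both signs occur for every $\alpha$. Since certification utilities have supermodular capacities and obfuscation utilities have submodular ones, neither describes this firm.
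\end{example}

\section{Axioms}\label{sec:axioms}

We keep the first two assumptions of Rommeswinkel (2026). The first, due to Ghirardato and Marinacci (2001), is maintained throughout.

\setcounter{axiom}{-1}
\begin{axiom}[Biseparable Preference]
There is an essential event, and $\succsim$ has a monotonic representation $U$ whose restriction $u$ to $X$ has an interval as its image. For some capacity $\nu$,
\[
U(x_Ay)=\nu(A)u(x)+(1-\nu(A))u(y)\quad\text{for all $A$ and all $x\succsim y$.}
\]
\end{axiom}

Let $E$ be essential and $x\succsim z\succsim y$. Substitution shows that $x_Ey\sim[x_Ez]_E[z_Ey]$ holds if and only if $u(z)=\frac12u(x)+\frac12u(y)$. Such a $z$ is the \emph{preference average} $\frac12x\oplus\frac12y$ of Ghirardato, Maccheroni, Marinacci and Siniscalchi (2003). Any other biseparable utility is an increasing, midpoint-preserving, and hence affine transformation of $u$. So $\nu$ is unique, and preferences determine up to indifference a consequence $\bigoplus_i\lambda_ix_i$ with utility $\sum_i\lambda_iu(x_i)$ for all convex weights $\lambda_i$. Acts are averaged state by state. We fix $\gamma\succ\beta$ and normalize $u(\gamma)=1$ and $u(\beta)=0$.

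\begin{axiom}[Comonotonic Independence]
For pairwise comonotonic acts $a,b,c$, we have $a\succsim b$ if and only if $\frac12a\oplus\frac12c\succsim\frac12b\oplus\frac12c$.
\end{axiom}

We first elicit the attitude. If a state cannot be verified, a good result in that state alone is useless for certification but helps obfuscation. A bad result in that state alone does the opposite kind of work: it harms certification and can be hidden from a critic. We therefore look for the weight $\lambda$ at which the gain and the loss cancel:
\begin{equation}\label{eq:breakeven}
\lambda[\gamma_{\{s\}}\beta]\oplus(1-\lambda)[\beta_{\{s\}}\gamma]\ \sim\ \lambda\beta\oplus(1-\lambda)\gamma .
\end{equation}
This says that $\lambda\nu(s)=(1-\lambda)\bar\nu(s)$. The solution $\lambda_s$ is unique unless $\nu(s)=\bar\nu(s)=0$, in which case we put $\lambda_s=1/2$.

\begin{definition}[Revealed Attitude]
If $\nu$ is not additive, the \emph{revealed attitude} $\alpha^*$ is the number $\lambda_s$ farthest from $1/2$, the larger one in case of a tie. If $\nu$ is additive, we set $\alpha^*=1$.
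\end{definition}

The last clause is a convention. Expected utility is represented by $\V=2^S$ with any attitude.

\begin{definition}[Calibrated Bet]
Let $\alpha^*\ne1/2$. The \emph{calibrated bet} on $A$ is
\[
\cb A=\alpha^*[\gamma_A\beta]\oplus(1-\alpha^*)[\beta_A\gamma].
\]
The relation $\succsim^*$ is $\succsim$ if $\alpha^*>1/2$ and the reverse of $\succsim$ if $\alpha^*<1/2$.
\end{definition}

Consider \eqref{eq:model} with $\alpha=\alpha^*$. A state in which $A$ can be proven contributes the value $\alpha$ to $\cb A$. Every other state contributes $1-\alpha$, whether the evidence refutes $A$ or is inconclusive. Thus $\cb A\succsim^*\cb B$ reveals that a proof of $A$ is at least as likely as a proof of $B$. The next axiom says that weaker claims are easier to prove. It holds automatically if $\alpha^*\in\{0,1\}$.

\begin{axiom}[Proof Monotonicity]
If $A\supseteq B$, then $\cb A\succsim^*\cb B$.
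\end{axiom}

\begin{definition}[Responsive Event]
An event $E$ is \emph{responsive} if $\cb E\succ^*\cb{E-s}$ for all $s\in E$. The family $\W$ of \emph{revealed verifiable events} consists of $\emptyset$, $S$, and all unions of responsive events.
\end{definition}

For $\alpha^*=1$ the condition reads $\gamma_E\beta\succ\gamma_{E-s}\beta$ for all $s\in E$. Following Rommeswinkel (2026), we call events with this property \emph{sensitive}.\footnote{His definition removes nonnull subevents, while his proofs remove single states. We use the statewise reading. A certification utility has a superadditive capacity, so removing an event $F$ with $\nu(F)>0$ always lowers it, and on the literal reading every event would be sensitive. It makes no difference to Corollary~\ref{cor:cert} whether sensitive events may also contain irrelevant states.} For $\alpha^*=0$ we obtain his \emph{reactive} events.

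\subsection{Characterization with Arbitrary Evidence}

A verifiable event can be proven exactly when it occurs. Calibrated bets on such events should therefore behave like ordinary bets. In particular, a portfolio that wins at least as often in every state should rank at least as high.

\begin{axiom}[Proof Coherence]
Let $E_1,\dots,E_k,F_1,\dots,F_k\in\W$, with repetitions allowed. If $\sum_i\one_{E_i}\ge\sum_i\one_{F_i}$ in every state, then $\bigoplus_i\frac1k\cb{E_i}\succsim^*\bigoplus_i\frac1k\cb{F_i}$.
\end{axiom}

\begin{theorem}[Representation Theorem, Arbitrary Evidence]\label{thm:general}
For a biseparable preference $\succsim$, the following are equivalent:
\begin{enumerate}
\item $\alpha^*\ne1/2$, and $\succsim$ satisfies comonotonic independence, proof monotonicity, and proof coherence.
\item $\succsim$ is an expected evidence utility with some $\alpha\neq1/2$.
\end{enumerate}
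In this case one can take $\alpha=\alpha^*$ and $\V=\W$.
\end{theorem}

The number $k$ in proof coherence cannot be bounded independently of $n=|S|$. To see this, let $n\ge3$ and $0<\delta<1/n$. Put $\nu(S-s)=1-\delta$ for all $s$, and let $\nu$ vanish on smaller events. Then $\alpha^*=1$, and $\W$ consists of $\emptyset$, $S$ and the events $S-s$. No probability agrees with $\nu$ on $\W$, but one does as soon as any single $S-s$ is omitted. So the axiom fails, and every violation involves all $n$ of these events.

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $\succsim$ be an expected evidence utility that is not an expected utility.
\begin{enumerate}
\item Every representation has $\alpha=\alpha^*$.
\item If $\alpha^*\ne1/2$, every representation has $\cl(\V)\supseteq\W$, with equality if $\mu$ is strictly positive. The belief $\mu$ is unique on the algebra generated by $\W$.
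\item If $\alpha^*=1/2$, all representations with combinable evidence induce the same distribution of the best proof $\phi(s)$, once the probability of each two-state proof is divided equally between its two singletons.
\end{enumerate}
\end{proposition}

\subsection{Characterization with Combinable Evidence}

For combinable evidence, averages of two bets suffice. The next axiom is Rommeswinkel's proof sufficiency, rewritten for calibrated bets.

\begin{axiom}[Calibrated Proof Sufficiency]
If $E$ and $F$ are responsive and $A\subseteq E\cup F$, then
\[
\tfrac12\cb A\oplus\tfrac12\cb{A\cap E\cap F}\ \sim\ \tfrac12\cb{A\cap E}\oplus\tfrac12\cb{A\cap F}.
\]
\end{axiom}

At $\alpha=1/2$ all calibrated bets would be indifferent, and we need another way to find the evidence. Suppose that no proof compatible with $s$ can exclude $t$ or $t'$. If a bet wins in $t$ and loses in $t'$, its result in $s$ is of no use to either side. Say that $C$ \emph{splits} an event if the event meets both $C$ and $\overline C$.

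\begin{definition}[Screening]
A pair of distinct states $\{t,t'\}\subseteq S-s$ \emph{screens} $s$ if $\gamma_{C+s}\beta\sim\gamma_C\beta$ for every $C\subseteq S-s$ that splits the pair. An event is \emph{stable} if it contains every pair that screens one of its states. We write $N(r)$ for the smallest stable event containing $r$, and for $C\subseteq S-s$ we put
\[
P(s,C)=\{r\in S:\ s\in N(r)\text{ and $C$ does not split }N(r)-s\}.
\]
\end{definition}

The event $N(r)$ exists because $S$ is stable and intersections of stable events are stable. It is the revealed best proof in state $r$. Adding $s$ to the winning event $C$ changes the best or the worst result on $N(r)$ exactly when $r\in P(s,C)$. Our last axiom says that the value of this improvement depends only on the states in which it is noticed.

\begin{axiom}[Pivotality]
If $C,D\subseteq S-s$ and $P(s,C)=P(s,D)$, then
\[
\tfrac12[\gamma_{C+s}\beta]\oplus\tfrac12[\gamma_D\beta]\ \sim\ \tfrac12[\gamma_C\beta]\oplus\tfrac12[\gamma_{D+s}\beta].
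\]
\end{axiom}

\begin{theorem}[Representation Theorem, All Attitudes]\label{thm:closed}
For a biseparable preference $\succsim$, the following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies comonotonic independence, together with proof monotonicity and calibrated proof sufficiency if $\alpha^*\neq1/2$, and with pivotality if $\alpha^*=1/2$.
\item $\succsim$ is an expected evidence utility with combinable evidence and some $\alpha\in[0,1]$.
\end{enumerate}
In this case one can take $\alpha=\alpha^*$.
\end{theorem}

\begin{example}
Let the firm that may submit one document have $\alpha=1/2$. Its capacity is strictly monotone, so no state is screened and $P(s,C)=\{s\}$ for all $C$. But $\Delta_s\nu(\emptyset)=1/6$ and $\Delta_s\nu(\{t\})=1/3$. Pivotality fails, and an observer learns that the firm does not expect proofs to be combined.
\end{example}

Theorem~\ref{thm:closed} assumes no closure property of responsive events. Its proof also shortens the original list of axioms. Rommeswinkel's \emph{proof conjunction} requires the sensitive events to be closed under intersections. His \emph{proof sufficiency} requires $\frac12f\oplus\frac12g\sim f$ whenever $f=x_{A\cap E}y$ and $g=x'_{A\cap F}y'$ are indifferent, where $E,F$ are sensitive, $A\subseteq E\cup F$, $x\succsim y$ and $x'\succsim y'$.

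\begin{corollary}[Certification without Proof Conjunction]\label{cor:cert}
A biseparable preference is an expected certification utility if and only if it satisfies comonotonic independence and proof sufficiency.
\end{corollary}

Applied to the reversed preference, this characterizes expected obfuscation utility. Dropping proof conjunction is also needed to cover beliefs without full support. In our example, admit both documents and take $\alpha=1$ and $\mu(s)=\mu(w)=1/2$. Then $\{s,t\}$ and $\{t,w\}$ are sensitive, but $\{t\}$ is not.

\section{Model Properties}\label{sec:properties}

A preference is \emph{ambiguity averse} if $f\sim g$ implies $\frac12f\oplus\frac12g\succsim f$. Rommeswinkel (2026) shows that certification utilities have this property. Within the larger model there is a converse: ambiguity aversion is the entire behavioral content of the ability to combine proofs.

\begin{proposition}[Ambiguity Attitude]\label{prop:averse}
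An expected evidence utility with $\alpha=1$ is an expected certification utility if and only if it is ambiguity averse.
\end{proposition}

It remains to ask whether Theorem~\ref{thm:general} extends to $\alpha=1/2$. Suppose an analyst knows that a preference is biseparable and comonotonically independent, and is given its \emph{table}: the list of all $2^{|S|}$ weights $\nu(A)$, assumed rational. Running times are measured in the length of this table. Inspecting all events, or all triples of events, thus takes polynomial time.

\begin{theorem}[The Remaining Case]\label{thm:hard}
Given a table:
\begin{enumerate}
\item One can decide in polynomial time whether there is a representation with $\alpha\ne1/2$, and whether there is one with combinable evidence.
\item It is NP-complete to decide whether there is a representation with $\alpha=1/2$. This remains true if $\alpha$ is left unrestricted, and if $\mu$ is required to be strictly positive.
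\end{enumerate}
\end{theorem}

Call a system of axioms \emph{refutable} if the set of tables violating it is in NP, that is, if violations have certificates that can be checked in polynomial time. The systems of Theorems~\ref{thm:general} and~\ref{thm:closed} are refutable, although proof coherence has infinitely many instances. A refutable characterization of the remaining case would put an NP-complete problem in coNP. Hence:

\begin{corollary}\label{cor:no}
Unless $\mathrm{NP}=\mathrm{coNP}$, no refutable system of axioms characterizes expected evidence utility with $\alpha=1/2$, or with unrestricted $\alpha$, on all finite state spaces.
\end{corollary}

\section{Relation to Literature}\label{sec:literature}

The closest work is Rommeswinkel (2026). The two polar models, sensitive and reactive events, and proof sufficiency are his. Lemma~\ref{lem:closed} adapts his induction on the M\"obius inverse; what it adds is a way to locate a state for each best proof without proof conjunction. Piermont (2021) axiomatizes Choquet integration with respect to $\mu\circ\pi$, where $\pi$ is a closure operator that distributes over unions, and also considers the dual model. His subject is hypothetical reasoning, but on a finite state space these are the cases $\alpha\in\{0,1\}$ with combinable evidence.

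Mixtures of a lower probability and its conjugate, as in \eqref{eq:capacity}, appear in Jaffray (1989) and Jaffray and Philippe (1997). Gul and Pesendorfer (2015) study a Hurwicz criterion built on a prior over a $\sigma$-algebra, which corresponds to evidence that is also closed under complements. Hartmann (2023) axiomatizes $\alpha$-maxmin expected utility for $\alpha\neq1/2$ by means of the complementary pairs of Siniscalchi (2009). Our calibrated bets use the same idea. In his model the attitude is set identified, whereas the evidence structure makes it unique here. Moreover, our $\kappa$ need not be a lower envelope of probabilities. In the example, any probability above $\kappa$ gives $t$ at least $1/3$, although $\kappa(t)=0$.

Combinability corresponds to the full reports condition of Lipman and Seppi (1995) and to normality in Bull and Watson (2007). Limits on how much evidence can be presented are central to Glazer and Rubinstein (2006). These papers take the evidence as given, while Theorem~\ref{thm:general} derives it from choice.

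Proof coherence is a classical extension condition (Horn and Tarski, 1948; see also Scott, 1964), imposed on a family of events that is itself revealed. Pivotality is in the spirit of the marginality condition of Young (1985). Galambos (2019) uses computational complexity to limit the possible form of revealed preference axioms. The logarithmic covering in the proof of Theorem~\ref{thm:hard} is an explicit version, with a worse constant, of a bound of Alon (1986).

\section{Discussion}

Preferences reveal how a decision maker weighs certification against obfuscation, whether or not proofs can be combined. They also reveal the relevant evidence if the two motives have unequal weight, or if proofs are combinable. In both cases the model has a testable axiomatization. We have given no axioms for the remaining case, and Corollary~\ref{cor:no} shows, conditional on $\mathrm{NP}\neq\mathrm{coNP}$, that no refutable ones exist. All results assume a finite state space and an attitude that is the same in every state.

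\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:general}}

The first lemma is the Choquet representation of Schmeidler (1989) and Ghirardato et al.\ (2003). We include the short argument.

\begin{lemma}\label{lem:choquet}
A biseparable preference satisfies comonotonic independence if and only if $U(a)$ is the Choquet integral of $u\circ a$ with respect to $\nu$. It has the representation $(\alpha,\V,\mu)$ if and only if it satisfies comonotonic independence and \eqref{eq:capacity}.
\end{lemma}

\begin{proof}
The Choquet integral is affine on comonotonic profiles, so it satisfies the axiom. Conversely, by monotonicity $U(a)=I(u\circ a)$ for a monotone $I$ on $u(X)^S$ that fixes constants. Let $f,g$ be comonotonic profiles with $I(f)=c$ and $I(g)=d$. Applying the axiom twice gives
\[
I(\tfrac12f+\tfrac12g)=I(\tfrac12c+\tfrac12g)=\tfrac12c+\tfrac12d.
\]
Fix an ordering of $S$. On the convex set of profiles that weakly decrease along it, $I$ preserves midpoints and is bounded on segments, so it is affine. It agrees with the Choquet integral on the profiles in this set that take at most two values, and these affinely span $\mathbb R^S$. This proves the first claim. The second follows because \eqref{eq:model} is a Choquet integral, hence a biseparable representation, and $\nu$ is unique.
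\end{proof}

\begin{lemma}\label{lem:alpha}
If $(\alpha,\V,\mu)$ is a representation and $\nu$ is not additive, then $\alpha=\alpha^*$.
\end{lemma}

\begin{proof}
We have $\kappa\le\mu\le\bar\kappa$ and $\bar\nu=\alpha\bar\kappa+(1-\alpha)\kappa$. If $\bar\kappa(s)=0$, then $\lambda_s=1/2$. Otherwise
\[
\lambda_s-\tfrac12=\frac{\bar\nu(s)-\nu(s)}{2(\bar\nu(s)+\nu(s))}=\big(\alpha-\tfrac12\big)\frac{\bar\kappa(s)-\kappa(s)}{\bar\kappa(s)+\kappa(s)} .
\]
So every $\lambda_s$ lies between $1/2$ and $\alpha$. If $\{s\}\in\V$ whenever $\mu(s)>0$, then $\kappa=\mu$ and $\nu$ is additive. Hence some $s$ has $\kappa(s)=0<\mu(s)\le\bar\kappa(s)$, and then $\lambda_s=\alpha$.
\end{proof}

If a preference has a representation and $\nu$ is additive, then $(1,2^S,\nu)$ is a representation too. In proving necessity of the axioms, we may therefore always assume $\alpha=\alpha^*$.

For $\alpha^*\neq1/2$ define
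\[
\kappa^*=\frac{\alpha^*\nu-(1-\alpha^*)\bar\nu}{2\alpha^*-1}.
\]
Then $\kappa^*(\emptyset)=0$ and $\kappa^*(S)=1$. Conjugation is an involution that commutes with affine combinations. Substitution thus gives, for any set function $v$,
\begin{equation}\label{eq:invert}
\nu=\alpha^*v+(1-\alpha^*)\bar v\quad\Longleftrightarrow\quad v=\kappa^* .
\end{equation}
Moreover, $u(\cb A)=1-\alpha^*+(2\alpha^*-1)\kappa^*(A)$. So $\succsim^*$ ranks averages of calibrated bets by the corresponding averages of $\kappa^*$. In particular, proof monotonicity says that $\kappa^*$ is a capacity.

For a capacity $v$, call $E$ \emph{tight} if $v(E)>v(E-s)$ for all $s\in E$. The responsive events are the tight events of $\kappa^*$, and the sensitive events are those of $\nu$.

\begin{lemma}\label{lem:general}
Let $v$ be a capacity, $\mu$ a probability and $S\in\V$. Then $v=\mu\circ K$ if and only if every tight event belongs to $\cl(\V)$ and $\mu=v$ on $\cl(\V)$.
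\end{lemma}

\begin{proof}
Let $v=\mu\circ K$. Then $v=\mu$ on the fixed points of $K$. If $s\in E-KE$, then $v(E-s)\ge v(KE)=v(E)$, so $E$ is not tight.

Conversely, let $A$ be any event. Delete states from $A$ one at a time as long as this leaves $v$ unchanged. We reach a tight $E\subseteq A$, possibly empty, with $v(E)=v(A)$. As $E\in\cl(\V)$, we have $E\subseteq KA\subseteq A$. Therefore $v(A)=v(KA)=\mu(KA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
$2\Rightarrow1$. We may assume $\alpha=\alpha^*\ne1/2$. Lemma~\ref{lem:choquet} gives comonotonic independence, and \eqref{eq:invert} gives $\kappa^*=\kappa$, so proof monotonicity holds. By Lemma~\ref{lem:general}, $\kappa^*=\mu$ on $\W$. Integrating $\sum_i\one_{E_i}\ge\sum_i\one_{F_i}$ against $\mu$ yields proof coherence.

$1\Rightarrow2$. We claim that some $\mu\in\mathbb R_+^S$ satisfies $\mu(E)=\kappa^*(E)$ for all $E\in\W$. Otherwise Farkas' lemma gives numbers $(y_E)_{E\in\W}$ with
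\[
\sum_Ey_E\one_E\ge0,\qquad \sum_Ey_E\kappa^*(E)<0 .
\]
The first condition defines a rational polyhedral cone, which is generated by integer vectors. One of the generators satisfies the second condition, so we may take $y$ integer. List $E$ among the $E_i$ exactly $y_E$ times if $y_E>0$, and among the $F_i$ exactly $-y_E$ times if $y_E<0$. Pad the shorter list with copies of $\emptyset$. These lists violate proof coherence, which proves the claim.

Since $S\in\W$, $\mu$ is a probability. Lemma~\ref{lem:general} with $\V=\W$ gives $\kappa^*=\mu\circ K$. By \eqref{eq:invert} and Lemma~\ref{lem:choquet}, $(\alpha^*,\W,\mu)$ is a representation.
\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}

Let $\F$ be a family of nonempty events. A \emph{root} of $G\in\F$ is a state $r\in G$ such that every member of $\F$ containing $r$ contains $G$. The family is \emph{rooted} if each member has a root. Distinct members cannot share a root, and subfamilies of rooted families are rooted.

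\begin{lemma}\label{lem:closed}
For a capacity $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $v=\mu\circ K$ for some probability $\mu$ and combinable $\V$.
\item[(b)] $v(A)=\sum_{G\in\F,\,G\subseteq A}m_G$ for a rooted family $\F$ and numbers $m_G>0$.
\item[(c)] For all tight $E,F$ and all $A\subseteq E\cup F$,
\[
v(A)+v(A\cap E\cap F)=v(A\cap E)+v(A\cap F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). We have $s\in KA$ if and only if $\phi(s)\subseteq A$. Let $m$ be the distribution of $\phi$ under $\mu$, and $\F$ its support. A state $s$ is a root of $\phi(s)$.

(b)$\Rightarrow$(a). Choose a root $r_G$ of each $G$. Put $\mu(r_G)=m_G$, and $\mu=0$ elsewhere. Let $\V$ be the closure of $\F\cup\{S\}$ under intersections. Then $\phi(r_G)=G$, so $v=\mu\circ K$.

(b)$\Rightarrow$(c). Each state of a tight event lies in a member of $\F$ contained in that event. Let $G\in\F$ and $G\subseteq A$. A root of $G$ lies in $E$ or in $F$, and hence $G\subseteq E$ or $G\subseteq F$. So $m_G$ is counted equally often on the two sides of (c).

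(c)$\Rightarrow$(b). By M\"obius inversion, $v(A)=\sum_{G\subseteq A}m_G$ for unique real numbers $m_G$, with $m_\emptyset=0$. For tight $E,F$ and $A\subseteq E\cup F$, condition (c) says that the sum of $m_G$ over the $G\subseteq A$ contained in neither $E$ nor $F$ is zero. Induction on $|A|$ gives
\begin{equation}\label{eq:straddle}
m_G=0\quad\text{if $E,F$ are tight, } G\subseteq E\cup F,\ G\not\subseteq E,\ G\not\subseteq F .
\end{equation}

Suppose that some $m_G$ is negative, and take such a $G$ minimal under inclusion. For $s\in G$,
\[
0\le v(G)-v(G-s)=\sum_{H:\,s\in H\subseteq G}m_H .
\]
So $G$ is covered by proper subsets of positive mass. Take such a cover $H_1,\dots,H_k$ with $k$ minimal; then $k\geq2$. The events $E=H_1\cup\dots\cup H_{k-1}$ and $F=H_k$ are proper subsets of $G$. They are unions of sets of positive mass and have no subsets of negative mass, so they are tight. This contradicts \eqref{eq:straddle}. Hence $m\ge0$.

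Let $\F=\{G:m_G>0\}$. Every union of members of $\F$ is tight. If $G\in\F$ had no root, it would be covered by members of $\F$ that do not contain it. Take such a cover $H_1,\dots,H_k$ with $k$ minimal. Again $k\ge2$, and the events $H_1\cup\dots\cup H_{k-1}$ and $H_k$ contradict \eqref{eq:straddle}.
\end{proof}

We turn to $\alpha=1/2$. For nonempty $G$ put
\[
h_G(A)=\tfrac12\one[G\subseteq A]+\tfrac12\one[G\cap A\neq\emptyset].
\]
By Lemma~\ref{lem:closed}, equation \eqref{eq:capacity} holds with $\alpha=1/2$ and combinable evidence if and only if
\begin{equation}\label{eq:mid}
\nu=\sum_{G\in\F}m_Gh_G\quad\text{for a rooted family $\F$ and numbers $m_G>0$.}
\end{equation}
The increment $\Delta_sh_G(C)$ is nonzero exactly when $s\in G$ and $C$ does not split $G-s$. It then equals $1$ if $|G|=1$ and $1/2$ otherwise. Write
\[
P_\F(s,C)=\{G\in\F:\Delta_sh_G(C)>0\}.
\]

\begin{lemma}\label{lem:peel}
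Let $\F$ be rooted and have no member with exactly two states. Let $v$ be a monotone set function with $v(\emptyset)=0$. Suppose that, for each $s$, the increment $\Delta_sv(C)$ depends on $C$ only through $P_\F(s,C)$ and is zero when that set is empty. Then $v$ is a nonnegative combination of the $h_G$ with $G\in\F$.
\end{lemma}

\begin{proof}
We use induction on $|\F|$. If $\F$ is empty, all increments vanish and $v=0$. Otherwise let $G\in\F$ be maximal under inclusion, with root $r$, and let $\F'=\F-\{G\}$. No member of $\F'$ contains $r$, so $P_\F(r,C)$ is $\emptyset$ or $\{G\}$. Hence $\Delta_rv=m\,\Delta_rh_G$ for some $m\ge0$. Put $v'=v-mh_G$. Then $\Delta_rv'=0$, that is, $v'(A)$ does not depend on whether $r\in A$.

Let $s\ne r$ and $C\subseteq S-s$. There is $C'\in\{C-r,\,C+r\}$ with $\Delta_sh_G(C')=0$. Indeed, if $s\notin G$, either choice works. If $s\in G$, then $|G|\ge3$, so we can pick $t\in G-\{r,s\}$ and choose $C'$ to split $\{r,t\}$. Now
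\[
\Delta_sv'(C)=\Delta_sv'(C')=\Delta_sv(C'),\qquad P_{\F'}(s,C)=P_{\F'}(s,C')=P_\F(s,C').
\]
Thus $\Delta_sv'(C)$ is nonnegative, depends on $C$ only through $P_{\F'}(s,C)$, and vanishes when that set is empty. The same holds trivially for $s=r$. The induction hypothesis applies to $v'$ and $\F'$.
\end{proof}

\begin{lemma}\label{lem:half}
Pivotality is equivalent to \eqref{eq:mid}.
\end{lemma}

\begin{proof}
Pivotality says that, for each $s$, $\Delta_s\nu(C)$ depends on $C$ only through $P(s,C)$.

Assume \eqref{eq:mid}. Since $h_{\{s,t\}}=\frac12h_{\{s\}}+\frac12h_{\{t\}}$, we can replace each two-state member of $\F$ by its singletons. The family stays rooted: a singleton always has a root, and a root of a member with three or more states lies in no two-state member. So assume that $\F$ has no two-state member.

A pair $\{t,t'\}\subseteq S-s$ screens $s$ if and only if every $G\in\F$ containing $s$ contains the pair. The condition is sufficient because any $C$ that splits the pair then splits each such $G-s$. It is necessary because, if $s\in G$ and $t\notin G$, the event $\{t\}$ splits the pair and $\Delta_s\nu(\{t\})\ge m_G\Delta_sh_G(\{t\})>0$.

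It follows that each $G\in\F$ is stable, so $N(r_G)\subseteq G$ for a root $r_G$ of $G$. If $|G|\ge3$, every pair in $G-r_G$ screens $r_G$. Hence in all cases
\begin{equation}\label{eq:revealed}
N(r_G)=G .
\end{equation}
Therefore $G\in P_\F(s,C)$ if and only if $r_G\in P(s,C)$. Since $P_\F(s,C)$ determines $\Delta_s\nu(C)$, pivotality holds.

Conversely, assume pivotality and let $\F=\{N(r):r\in S\}$. If $r\in N(r')$, then $N(r)\subseteq N(r')$, so $r$ is a root of $N(r)$. If no pair screens $r$, then $N(r)=\{r\}$; otherwise $|N(r)|\ge3$. The sets $P(s,C)$ and $P_\F(s,C)$ determine each other. Finally, suppose that $P(s,C)=\emptyset$. Then $N(s)\neq\{s\}$, so some pair $\{t,t'\}$ screens $s$. Every $N(r)$ that contains $s$ contains this pair, so $P(s,\{t\})=\emptyset$. By pivotality and screening, $\Delta_s\nu(C)=\Delta_s\nu(\{t\})=0$. Lemma~\ref{lem:peel} now gives \eqref{eq:mid}, after discarding zero coefficients.
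\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemmas~\ref{lem:choquet} and~\ref{lem:alpha}, statement 2 holds if and only if comonotonic independence holds and \eqref{eq:capacity} holds with $\alpha=\alpha^*$ and combinable evidence. If $\alpha^*\neq1/2$, then by \eqref{eq:invert} the latter means that $\kappa^*$ is a capacity satisfying (a) of Lemma~\ref{lem:closed}. That $\kappa^*$ is a capacity is proof monotonicity, and the equivalent condition (c) is calibrated proof sufficiency. If $\alpha^*=1/2$, apply Lemma~\ref{lem:half}.
\end{proof}

\section{Proof of Corollary~\ref{cor:cert}}

\begin{proof}
On both sides of the equivalence, $U$ is a Choquet integral. Let $f=x_By$ and $g=x'_Dy'$, with stakes $d=u(x)-u(y)\ge0$ and $d'=u(x')-u(y')\ge0$. If $d\ge d'$, then
\[
d\one_B+d'\one_D=d'\one_{B\cup D}+(d-d')\one_B+d'\one_{B\cap D},
\]
and the events on the right are nested. Together with the symmetric case, this gives
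\begin{multline}\label{eq:hedge}
2U(\tfrac12f\oplus\tfrac12g)-U(f)-U(g)\\
=\min(d,d')\big[\nu(B\cup D)+\nu(B\cap D)-\nu(B)-\nu(D)\big].
\end{multline}
For any $B,D$ we can arrange $f\sim g$ with $d=d'>0$. Take $c$ in the interior of $u(X)$ and $d$ small, and let $u(y)=c-d\nu(B)$ and $u(y')=c-d\nu(D)$. Setting $B=A\cap E$ and $D=A\cap F$, we see that proof sufficiency is equivalent to (c) of Lemma~\ref{lem:closed} for $v=\nu$. By that lemma and Lemma~\ref{lem:choquet}, this is equivalent to a representation with $\alpha=1$ and combinable evidence.
\end{proof}

\section{Proofs of Propositions~\ref{prop:unique} and~\ref{prop:averse}}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Part 1 is Lemma~\ref{lem:alpha}.

For part 2, \eqref{eq:invert} and Lemma~\ref{lem:general} give $\W\subseteq\cl(\V)$ and $\mu=\kappa^*$ on $\W$. The complements of the members of $\W$ are closed under intersections, so their probabilities determine $\mu$ on the algebra they generate. If $\mu$ is strictly positive and $s\in E\in\cl(\V)$, then $\kappa(E-s)\le\mu(E-s)<\mu(E)=\kappa(E)$. So $E$ is responsive.

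For part 3, dividing the two-state proofs gives an expansion \eqref{eq:mid} that, by \eqref{eq:revealed}, uses only events in $\{N(r):r\in S\}$. This family depends only on preferences, and the corresponding $h_G$ are linearly independent. Indeed, in a vanishing combination take a maximal $G$ with nonzero coefficient and apply $\Delta_r$ for a root $r$ of $G$. Only the term of $G$ survives, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:averse}]
With combinable evidence, $U(a)=\sum_s\mu(s)\min_{\phi(s)}u\circ a$ is concave in $u\circ a$, which gives ambiguity aversion. Conversely, ambiguity aversion and \eqref{eq:hedge} make $\nu=\kappa$ supermodular. Let $\V'=\{A:\kappa(A)=\mu(A)\}$. For $A,B\in\V'$,
\[
\kappa(A\cup B)+\kappa(A\cap B)\ge\mu(A)+\mu(B)=\mu(A\cup B)+\mu(A\cap B).
\]
As $\kappa\le\mu$, both $A\cup B$ and $A\cap B$ lie in $\V'$. Also, $\V'$ contains $\cl(\V)$ and thus every tight event. By Lemma~\ref{lem:general}, $(1,\V',\mu)$ is a representation.
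\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
From the table one computes $\alpha^*$, $\kappa^*$, $\W$ and the events $N(r)$ in polynomial time. Proof monotonicity, calibrated proof sufficiency and pivotality each quantify over at most three events. By the proof of Theorem~\ref{thm:general}, proof coherence is the feasibility of a linear program of polynomial size. This proves part 1.

The problems in part 2 are in NP. We guess $\V$, which takes $2^{|S|}$ bits, and take $\alpha=1/2$ or, if $\alpha$ is unrestricted, $\alpha=\alpha^*$. Then \eqref{eq:capacity} is linear in $\mu$, and linear programming decides whether a probability, or a strictly positive one, solves it.

For hardness we use a theorem of Emden-Weinert, Hougardy and Kreuter (1998), as stated in Golovach, Johnson, Paulusma and Song (2017, Section 2.1): \emph{for all $k\ge3$ and $g\ge3$, $k$-colorability is NP-complete for graphs of girth at least $g$ and maximum degree at most $6k^{13}$.} Take $k=3$ and $g=5$. So let a graph be given that has no 4-cycle and whose degrees are bounded by the constant $d=6\cdot3^{13}$. Deleting vertices of degree at most one does not affect 3-colorability. We may thus assume that the graph has $n>0$ vertices, each of degree at least two.

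\medskip\noindent\emph{Step 1: Encoding the graph in $O(\log n)$ states.}
Greedily partition the vertices into at most $d^2+1$ classes so that distinct vertices at distance at most two are in different classes. Each class is independent, and the edges between any two classes form a matching. For each two classes $L,M$, label the components of the subgraph on $L\cup M$ by distinct binary strings of length $\lceil\log_2n\rceil$. For each position $i$ and bit $j$, form the set consisting of the vertices of $L$ whose label has $j$ in position $i$ and the vertices of $M$ whose label does not. This set is independent, because the ends of an edge have the same label. Nonadjacent $p\in L$ and $q\in M$ have different labels, so one of these sets contains both.

Let $B$ index all these sets together with two copies of each class. Then $|B|=O(\log n)$. For a vertex $p$, let $Y_p\subseteq B$ index the sets that contain $p$. We have $|Y_p|\ge2$ and
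\begin{equation}\label{eq:kneser}
Y_p\cap Y_q=\emptyset\quad\Longleftrightarrow\quad p\text{ and }q\text{ are adjacent.}
\end{equation}
In particular, no element of $B$ belongs to every $Y_p$.

\medskip\noindent\emph{Step 2: The table.}
For $Y\subseteq B$ let $Z(Y)=\{p:Y_p\subseteq Y\}$. By \eqref{eq:kneser}, every vertex of $Z(Y)$ is adjacent to every vertex of $Z(B-Y)$. As there is no 4-cycle, one of these two sets has at most one element.

Fix $b_0\in B$. Call $Y$ \emph{low} if $|Z(Y)|<|Z(B-Y)|$, or if these numbers are equal and $b_0\notin Y$. Otherwise call $Y$ \emph{high}. Exactly one of $Y$ and $B-Y$ is low, subsets of low sets are low, and $|Z(Y)|\le1$ for low $Y$. Define
\[
\rho(Y)=\begin{cases}|Z(Y)|&\text{if $Y$ is low,}\\ 3-|Z(B-Y)|&\text{if $Y$ is high.}\end{cases}
\]
Then $\rho$ is monotone and $\rho(Y)+\rho(B-Y)=3$. If $|Y|\le1$, then $Z(Y)$ is empty and $Z(B-Y)$ is not, so $\rho(Y)=0$. The set $Z(B-Y_p)$ contains the two or more neighbors of $p$, so $Z(Y_p)=\{p\}$ and $\rho(Y_p)=1$.

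Let $T$ be a set of three further states and $S=T\cup B$. Write events as $A=R\cup Y$ with $R\subseteq T$ and $Y\subseteq B$. Let $\pi_T$ and $\pi_B$ be the uniform probabilities on $T$ and $B$, let $\varepsilon=1/20$, and put
\[
\nu_0(R\cup Y)=\frac{|R|+\rho(Y)}{6},\qquad \nu=(1-\varepsilon)\nu_0+\varepsilon\pi_B .
\]
Then $\nu$ is a capacity with $\nu=\bar\nu$, and $\nu(T)\in(0,1)$, so there is an essential event. The table of $\nu$ has $n^{O(1)}$ entries and is computed in polynomial time. Since $\nu=\bar\nu$, every $\lambda_s$ equals $1/2$. So if there is any representation, there is one with $\alpha=1/2$: this is Lemma~\ref{lem:alpha} if $\nu$ is not additive, and is immediate otherwise. With $\bar KA=S-K\overline A$, such a representation means that
\begin{equation}\label{eq:halfrep}
\nu(A)=\tfrac12\mu(KA)+\tfrac12\mu(\bar KA)\quad\text{for all }A .
\end{equation}
The operator $\bar K$ is monotone and idempotent, and $\bar KA\supseteq A$.

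\medskip\noindent\emph{Step 3: A coloring gives a representation with strictly positive $\mu$.}
Let $c$ be a proper coloring with colors in $T$. Put $\Gamma(Y)=c(Z(Y))$ for low $Y$, and $\Gamma(Y)=T-c(Z(B-Y))$ for high $Y$. Then $|\Gamma(Y)|=\rho(Y)$ and $\Gamma(B-Y)=T-\Gamma(Y)$.

The map $\Gamma$ is monotone. This is clear among low sets and among high sets. If $Y\subseteq Y'$ with $Y$ low and $Y'$ high, every vertex of $Z(Y)\subseteq Z(Y')$ is adjacent to every vertex of $Z(B-Y')$. Their colors differ, so $\Gamma(Y)\subseteq\Gamma(Y')$.

Let $\V$ consist of $S$, the singletons in $B$, and the events $Y+t$ with $Y\subseteq B$ and $t\in\Gamma(Y)$. Since $\Gamma$ is monotone and $\Gamma(B)=T$,
\[
K(R\cup Y)=(R\cap\Gamma(Y))\cup Y,\qquad \bar K(R\cup Y)=R\cup\Gamma(Y)\cup Y .
\]
As $|R\cap\Gamma(Y)|+|R\cup\Gamma(Y)|=|R|+\rho(Y)$, equation \eqref{eq:halfrep} holds for $\mu=(1-\varepsilon)\pi_T+\varepsilon\pi_B$.

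\medskip\noindent\emph{Step 4: Any representation gives a coloring.}
Let $\V$ and $\mu$ satisfy \eqref{eq:halfrep}. Then $\mu(s)\le2\nu(s)$ for every state. Hence $\mu(B)\le2\varepsilon$, and $\mu(t)\le1/3$ for $t\in T$. So $\mu-\pi_T$ is nonnegative on $B$, nonpositive on $T$, and has total mass zero. It follows that $|\mu(A)-\pi_T(A)|\le2\varepsilon$ for all $A$. Also $|\nu(A)-\nu_0(A)|\le\varepsilon$. Thus $\frac12\pi_T(KA)+\frac12\pi_T(\bar KA)$ and $\nu_0(A)$ differ by at most $3\varepsilon<1/6$. Both are multiples of $1/6$, so they are equal:
\begin{equation}\label{eq:count}
|T\cap KA|+|T\cap\bar KA|=|R|+\rho(Y)\quad\text{for }A=R\cup Y .
\end{equation}
Define
\[
\Gamma(Y)=T\cap K(T\cup Y),\qquad \Gamma'(Y)=T\cap\bar KY=T-\Gamma(B-Y).
\]
The map $\Gamma$ is monotone. Taking $R=T$ and $R=\emptyset$ in \eqref{eq:count} gives $|\Gamma(Y)|=|\Gamma'(Y)|=\rho(Y)$.

Now take $R=\Gamma'(Y)$. Then $Y\subseteq A\subseteq\bar KY$, so $\bar KA=\bar KY$, and \eqref{eq:count} gives $|T\cap KA|=|R|$. Since $T\cap KA\subseteq R$, we get $R=T\cap KA\subseteq\Gamma(Y)$. Comparing sizes, $\Gamma'(Y)=\Gamma(Y)$. That is, $\Gamma(B-Y)=T-\Gamma(Y)$.

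Give each vertex $p$ the single color in $\Gamma(Y_p)$. If $p$ and $q$ are adjacent, then $Y_q\subseteq B-Y_p$, so $\Gamma(Y_q)\subseteq T-\Gamma(Y_p)$. The coloring is proper. Steps 3 and 4 together prove hardness for all versions of the problem in part 2.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Alon, N. (1986). Covering graphs by the minimum number of equivalence relations. \emph{Combinatorica}, 6, 201--206.

Bull, J., and Watson, J. (2007). Hard evidence and mechanism design. \emph{Games and Economic Behavior}, 58, 75--93.

Emden-Weinert, T., Hougardy, S., and Kreuter, B. (1998). Uniquely colourable graphs and the hardness of colouring graphs of large girth. \emph{Combinatorics, Probability and Computing}, 7, 375--386.

Galambos, A. (2019). Descriptive complexity and revealed preference theory. \emph{Mathematical Social Sciences}, 101, 54--64.

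Ghirardato, P., Maccheroni, F., Marinacci, M., and Siniscalchi, M. (2003). A subjective spin on roulette wheels. \emph{Econometrica}, 71, 1897--1908.

Ghirardato, P., and Marinacci, M. (2001). Risk, ambiguity, and the separation of utility and beliefs. \emph{Mathematics of Operations Research}, 26, 864--890.

Glazer, J., and Rubinstein, A. (2006). A study in the pragmatics of persuasion: A game theoretical approach. \emph{Theoretical Economics}, 1, 395--410.

Golovach, P. A., Johnson, M., Paulusma, D., and Song, J. (2017). A survey on the computational complexity of coloring graphs with forbidden subgraphs. \emph{Journal of Graph Theory}, 84, 331--363. arXiv:1407.1482.

Gul, F., and Pesendorfer, W. (2015). Hurwicz expected utility and subjective sources. \emph{Journal of Economic Theory}, 159, 465--488.

Hartmann, L. (2023). Strength of preference over complementary pairs axiomatizes alpha-MEU preferences. \emph{Journal of Economic Theory}, 213, 105719.

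Horn, A., and Tarski, A. (1948). Measures in Boolean algebras. \emph{Transactions of the American Mathematical Society}, 64, 467--497.

Jaffray, J.-Y. (1989). Linear utility theory for belief functions. \emph{Operations Research Letters}, 8, 107--112.

Jaffray, J.-Y., and Philippe, F. (1997). On the existence of subjective upper and lower probabilities. \emph{Mathematics of Operations Research}, 22, 165--185.

Lipman, B. L., and Seppi, D. J. (1995). Robust inference in communication games with partial provability. \emph{Journal of Economic Theory}, 66, 370--405.

Piermont, E. (2021). Hypothetical expected utility. arXiv:2106.15979.

Rommeswinkel, H. (2026). Preference for verifiability. arXiv:2508.19585, version of February 2026.

Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica}, 57, 571--587.

Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology}, 1, 233--247.

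Siniscalchi, M. (2009). Vector expected utility and attitudes toward variation. \emph{Econometrica}, 77, 801--855.

Young, H. P. (1985). Monotonic solutions of cooperative games. \emph{International Journal of Game Theory}, 14, 65--72.

\endgroup
\end{document}
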